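\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\reg}{\mathrm{reg}}

\title{Collisions of points, Weyl groups\\ and generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}\small
Kaledin and Verbitsky showed that a trianalytic subvariety in the
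generalized Kummer variety of a generic torus is birational to a
torus divided by a Weyl group. We give a short proof. By Hartogs'
theorem, each collision of two points in the family of subschemes
produces a reflection, and sorting a list of real numbers shows that
these reflections generate the group. The precise form of their
theorem describes the image of a rigid submanifold in the symmetric
power. We prove it with this image replaced by its normalization; an
example in the Appendix shows that it is false otherwise.
\end{quote}

\tableofcontents


\section{Introduction}


A closed subset of a hyperk\"ahler manifold is {\bf trianalytic} if
each complex structure coming from the quaternion action makes it an
analytic subvariety. We are concerned with two hyperk\"ahler
manifolds built from a $2$-dimensional complex torus $T$ (\cite{B}):
the Hilbert scheme of points $T^{[k]}$, and the {\bf generalized
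Kummer variety} $K^{[n]}\subset T^{[n+1]}$, formed by the subschemes
whose points add up to zero.

Their trianalytic subvarieties were first considered by D.~Kaledin
and M.~Verbitsky in \cite{KV1}. The main claim of that paper was
withdrawn in \cite{KV2}, where the following result (Theorem 1.2
there) took its place.

\begin{theorem}\label{intro}
Let $T$ be generic. Then each irreducible trianalytic subvariety of
$K^{[n]}$ is birational to a quotient $T'/\Gamma$, where
\begin{itemize}
\item $T'$ is a torus isogenous to a power of $T$;
\item $\Gamma$ is the Weyl group of a reductive Lie algebra, and it
acts on $T'$ preserving zero;
\item the $\Gamma$-module $T_0T'$ is the sum of two copies of the
Cartan subalgebra.
\end{itemize}
\end{theorem}

The full statement is Theorem~\ref{main}. It also covers the precise
version \cite[Theorem 5.6]{KV2}, on a rigid submanifold
$X\subset T^{[k]}$ and its image $\pi(X)$ in the symmetric power.
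One correction is needed there: the torus quotient is the {\em
normalization} of $\pi(X)$, which can differ from $\pi(X)$ itself.

\medskip

The proof in \cite{KV2} works with the stabilizer of one point at a
time. It studies the fixed points of a circle action on the Hilbert
scheme, obtains complex reflections from the
Chevalley--Shephard--Todd theorem, shows that they are real, and then
passes from stabilizers to the whole group. It also relies on the
deformation theory of trianalytic subvarieties. The local step was
later extended to arbitrary projective crepant resolutions by Kaledin
\cite{K}, and further by Verbitsky \cite{V3}, whose argument uses the
semismallness and the simple connectedness of a symplectic
resolution. Ginzburg and Kaledin \cite{GK} determined the Weyl groups
for which such a resolution exists.

None of these results is used below. A general point of $X$ is a
configuration of fixed punctual schemes, whose positions
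$x_1,\dots,x_l$ run through a translate of a subtorus in $T^l$. Two
positions collide in codimension $2$, and a flat family cannot be
extended across such a locus. This forces the locus $x_i=x_j$ to be
fixed by a symmetry of the family. So the group contains a reflection
for {\em every} hyperplane $u_i=u_j$. These reflections suffice to
undo any permutation of the coordinates, and therefore generate the
group. The argument is global, the reflections are real from the
start, and rigidity plays no part in it.

Apart from textbook material, we quote Ueno's theorem on subvarieties
of tori and, for singular $X$ only, the smoothness of the
normalization of a trianalytic subvariety. No statement of
\cite{KV1} or \cite{KV2} is assumed.

\begin{itemize}
\item Section~\ref{param.sec} parametrizes $X$ by a subtorus. This
description is due to \cite[Section 6]{KV1} (see also \cite{Ku}); we
include a proof along the same lines.

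\item Section~\ref{refl.sec} contains the new argument, which
produces the Weyl group and its fixed point.

\item Section~\ref{trian.sec} deduces the main theorem. In the rigid
case we borrow from \cite[Proposition 5.10]{KV2} the idea of moving
the punctual schemes by linear maps. We write the resulting
deformation down, so no obstruction theory is needed.

\item The Appendix (Section~\ref{app.sec}) exhibits a rigid
trianalytic submanifold $X\subset T^{[6]}$ for which $\pi(X)$ is not
normal. It is not used in the proofs.
\end{itemize}


\section{Symplectic subvarieties of the Hilbert scheme}
\label{param.sec}


\subsection{General definitions}

Let $T=W/L$, where $W\cong\C^2$ and $L$ is a lattice. We write
$\pi:T^{[k]}\to T^{(k)}$ for the map which takes a subscheme to its
cycle. A constant symplectic form $\omega$ on $W$ determines
holomorphic symplectic forms on $T^{[k]}$ and $W^{[k]}$, both denoted
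by $\Omega$. On reduced subschemes, $\Omega$ is the sum of the copies
of $\omega$ at the $k$ points (\cite{B}). ``Birational'' means
bimeromorphic, and ``general'' means outside a proper analytic subset.

\begin{defn}\label{generic}
The torus $T$ is {\em generic} if it contains no curves and
$\End T=\Z$.
\end{defn}

We assume this throughout. It follows from the genericity assumptions
of \cite{KV2}, see Subsection~\ref{prelim}.

\begin{lemma}\label{tori}
Every irreducible subvariety $A\subset T^l$ is a translate of a
subtorus. This subtorus is isogenous to a power of $T$, and its
tangent space is $E\otimes_\R W$ for a rational subspace
$E\subset\R^l$. All meromorphic functions on $A$ are constant.
\end{lemma}

\begin{proof}
Having no curves, $T$ is a simple object in the abelian category of
tori up to isogeny. Hence all subtori and quotient tori of $T^l$ are
isogenous to powers of $T$, and contain no curves. Each subtorus is
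the image of a homomorphism $T^r\to T^l$, that is, of an integer
matrix. Take for $E$ the span of its columns.

Ueno's theorem \cite[Theorem 10.9]{U} says that an irreducible
subvariety of a complex torus, divided by the largest subtorus which
preserves it, is projective. For $A$ this quotient has no curves, so
it is a point. In particular all subvarieties of $T^l$ have even
dimension. Thus $A$ has no divisors, which gives the last claim.
\end{proof}

Let $F_a\subset W^{[a]}$ be the projective variety of subschemes
supported at $0$. Given positive integers with $a_1+\dots+a_l=k$, put
$F=F_{a_1}\times\dots\times F_{a_l}$. Let $T^l_0\subset T^l$ be the
set of tuples of distinct points, and define
\[
\Phi:T^l_0\times F\to T^{[k]},\qquad
\Phi(x,z)=(z_1+x_1)\sqcup\dots\sqcup(z_l+x_l).
\]

\begin{lemma}\label{form}
For an irreducible subvariety $F'\subset F$, the vectors tangent to
the second factor of $T^l_0\times F'_\reg$ lie in the kernel of the
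pullback of $\Omega$ to this product.
\end{lemma}

\begin{proof}
Near $\Phi(\{x\}\times F)$, the symplectic manifold $T^{[k]}$ is an
open subset of $\prod W^{[a_i]}$. On $W^{[a]}$, let $e$ be the vector
field generating dilations, let $w\in W$ be a translation field, and
let $\Sigma:W^{[a]}\to W$ be the sum of the points. Then
\[
2\Omega=d(i_e\Omega),\qquad i_w\Omega=d\,\omega(w,\Sigma),
\]
as one sees on the dense set of reduced subschemes. By the first
identity, $\Omega$ pulls back to an exact holomorphic form on a
projective resolution of $\{x\}\times F'$, and such a form is zero.
By the second, $F'$ is orthogonal to the translations, since each
$\Sigma$ is constant on it.
\end{proof}

\subsection{Parametrization by a subtorus}\label{setup}

Let $X\subset T^{[k]}$ be an irreducible subvariety, with
normalization $\nu:\wt X\to X$. We call $X$ {\em symplectic} if
$\wt X$ is smooth and $\nu^*\Omega$ is everywhere non-degenerate. Fix
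such an $X$. Let $a_1,\dots,a_l$ be the lengths of the connected
components of its general member.

\begin{prop}\label{param}
There are a point $z\in F$ and a translate $A\subset T^l$ of a
subtorus, with $A_0=A\cap T^l_0$ non-empty, such that
$\varphi(x)=\Phi(x,z)$, $x\in A_0$, defines a dominant meromorphic
map $\varphi:A\dashrightarrow X$.
\end{prop}

\begin{proof}
The compact analytic set
\[
\Bigl\{(x,z,Z)\in T^l\times F\times X \;\Bigm|\;
\pi(Z)=\sum a_i[x_i],\ \ z_i+x_i\subset Z\text{ for all }i\Bigr\}
\]
maps onto $X$. Choose an irreducible component $I$ which maps onto
$X$, and let $S$, $A$, $F'$ be its images in $T^l\times F$, $T^l$,
$F$. At a general point of $I$ the $x_i$ are distinct, and then
$Z=\Phi(x,z)$. So $I$ is the graph of a dominant meromorphic map
$\Phi:S\dashrightarrow X$. It is generically finite, because $Z$
determines $(x,z)$ up to order.

Thus $\Phi^*\Omega$ is non-degenerate at a general point of $S$. By
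Lemma~\ref{form}, the projection $S\to A$ is generically finite.
Meromorphic functions on $S$ are then algebraic over those on $A$,
hence constant by Lemma~\ref{tori}. Since $F'$ is projective, it is a
point $z$, and $S=A\times\{z\}$.
\end{proof}

Consider the group of symmetries of this parametrization,
\[
G=\{g\in S_l\mid gA=A,\ \ z_{g(i)}=z_i\text{ for all }i\},
\qquad Y=A/G.
\]
It acts freely on $A_0$. The formula $x\mapsto\sum a_i[x_i]$ defines
a finite surjective map $q:Y\to\pi(X)$.

\begin{lemma}\label{res}
The map $\varphi$ induces a birational map $Y\dashrightarrow\wt X$.
Its inverse $f:\wt X\to Y$ is holomorphic, satisfies
$q\circ f=\pi\circ\nu$, and is an isomorphism over $Y_\reg$.
\end{lemma}

\begin{proof}
For $x,x'\in A_0$, we have $\varphi(x)=\varphi(x')$ exactly when
$x'=gx$ for a permutation $g$ preserving $z$. For general $x$, the
relation $gx\in A$ implies $gA=A$. This gives birationality. The
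graph of $f$ lies in $\wt X\times_{\pi(X)}Y$, so it is finite and
birational over the normal space $\wt X$. Hence $f$ is holomorphic.

The rest is the usual property of a crepant map. As $Y$ is normal,
$f$ is an isomorphism outside a subset of codimension $\geq2$ in $Y$.
By Hartogs' theorem, the top exterior power $\theta$ of $\nu^*\Omega$
defines a holomorphic form $\theta'$ on $Y_\reg$ with
$f^*\theta'=\theta$. Since $\theta$ has no zeros, $f$ is \'etale over
$Y_\reg$. Being proper and birational, it is an isomorphism there.
\end{proof}


\section{Collisions and groups generated by reflections}
\label{refl.sec}


We keep the notation of Subsection~\ref{setup}. Let $E\otimes W$ be
the tangent space of $A$, and give $E\subset\R^l$ the standard scalar
product. The group $G$ acts on $E$ by permuting the coordinates
$u_1,\dots,u_l$. Denote its image by $\Gamma\subset O(E)$. The kernel
$N$ of $G\to\Gamma$ acts on $A$ by translations.

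\begin{defn}
A {\em wall} is a hyperplane of the form $H_{ij}=\{u\in E\mid
u_i=u_j\}$, where $u_i-u_j$ does not vanish identically on $E$.
\end{defn}

If $u_i=u_j$ on $E$, then $x_i-x_j$ is a non-zero constant on $A$.
Otherwise $x_i-x_j:A\to T$ is a surjective affine map, and its zero
set is a non-empty finite union of translates of a subtorus with
tangent space $H_{ij}\otimes W$. In particular, $A\setminus A_0$ is
empty or has codimension $2$.

The key observation is a form of Hartshorne's connectedness principle
\cite{H}.

\begin{lemma}\label{collision}
The map $\varphi:A_0\to T^{[k]}$ does not extend holomorphically to
any point of $A\setminus A_0$.
\end{lemma}

\begin{proof}
Suppose that it extends to a neighborhood $B$ of $x\in A$. The
algebras of functions on the schemes $\varphi(b)$, $b\in B$, form a
holomorphic vector bundle on $B$. Over $B\cap A_0$ it has sections
$e_1,\dots,e_l$, where $e_i$ equals $1$ on the $i$-th component and
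$0$ on the others. By Hartogs' theorem they extend to $B$. By
continuity they remain orthogonal idempotents, of traces
$a_1,\dots,a_l>0$. So the support $\{x_1,\dots,x_l\}$ of $\varphi(x)$
has at least $l$ points, that is, $x\in A_0$.
\end{proof}

\begin{lemma}\label{mirror}
For each wall $H$ there is an element $g_H\in G$ which acts on $E$ as
the orthogonal reflection in $H$. It fixes pointwise a translate
$C_H\subset A$ of the subtorus with tangent space $H\otimes W$.
\end{lemma}

\begin{proof}
Let $H=H_{ij}$, and let $C_H$ be a component of
$\{x_i=x_j\}\subset A$. A point of $A$ with trivial stabilizer maps
to $Y_\reg$, so $\varphi$ is holomorphic at it by Lemma~\ref{res}. By
Lemma~\ref{collision}, there is no such point on $C_H$. As $C_H$ is
irreducible, one element $g_H\neq1$ fixes all of it. Then $g_H$ acts
trivially on $H$. It acts non-trivially on $E$, since a translation
with a fixed point is the identity. Being orthogonal, it is the
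reflection in $H$.
\end{proof}

\begin{prop}\label{sort}
The reflections in the walls generate $\Gamma$.
\end{prop}

\begin{proof}
We use the classical nearest point argument for Weyl chambers. Let
$R\subset\Gamma$ be the subgroup generated by these reflections, and
let $\gamma\in\Gamma$. Choose $u\in E$ off the walls and with trivial
stabilizer in $\Gamma$. Let $v=r\gamma u$, $r\in R$, be a point of
the orbit $R\gamma u$ nearest to $u$. Since $\Gamma$ permutes the
walls, $v$ lies on none of them. No wall separates $v$ from $u$, for
the reflection in it would bring $v$ nearer. Therefore
\[
v_i<v_j\iff u_i<u_j\qquad\text{for all }i,j.
\]
But the coordinates of $v$ are a permutation of those of $u$. Hence
$v=u$, and $\gamma=r^{-1}\in R$.
\end{proof}

We need two standard facts about a finite group generated by the
orthogonal reflections in an invariant set of hyperplanes. First, it
is generated by the reflections in those hyperplanes which bound one
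chamber, and these have linearly independent equations
(\cite[Ch.~V, \S3]{Bou}). Second, if it preserves a lattice, it is
the Weyl group of a root system in the orthogonal complement to its
invariants (\cite[Ch.~VI, \S2, no.~5, Proposition 9]{Bou}).

\begin{theorem}\label{weyl}
We have $Y=T'/\Gamma$, where $T'$ is a torus isogenous to
$T^{\dim E}$ and $\Gamma$ preserves its zero. The group $\Gamma$ is
the Weyl group of a reductive Lie algebra with Cartan subalgebra
$V_0=E\otimes\C$, and $T_0T'\cong V_0\oplus V_0$ as a
$\Gamma$-module.
\end{theorem}

\begin{proof}
Put $T'=A/N$, so that $Y=T'/\Gamma$. Choose walls $H_1,\dots,H_m$,
with independent equations $\alpha_1,\dots,\alpha_m$, whose
reflections generate $\Gamma$. Lift each $C_{H_j}$ to an affine
subspace of the universal cover $E\otimes W$ of $A$. This lift is a
fiber of $\alpha_j\otimes\mathrm{id}:E\otimes W\to W$. By
independence, the lifts have a common point. Its image in $T'$ is
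fixed by $\Gamma$, and we take it as zero. Finally, $\Gamma$
preserves the lattice $E\cap\Z^l$, and
$T_0T'=E\otimes_\R W\cong V_0\oplus V_0$.
\end{proof}


\section{Trianalytic subvarieties}\label{trian.sec}


\subsection{Preliminaries and the main theorem}\label{prelim}

A hyperk\"ahler manifold has K\"ahler forms
$\omega_I,\omega_J,\omega_K$, and $\omega_J+\sqrt{-1}\,\omega_K$ is a
holomorphic symplectic form for the complex structure $I$. On
$T^{[k]}$ and $K^{[k-1]}$ we consider hyperk\"ahler structures for
which this form is $\Omega$, up to a scalar. For $K^{[k-1]}$ this is
automatic, as $h^{2,0}=1$.

A trianalytic submanifold has quaternionic tangent spaces, so the
holomorphic symplectic form is non-degenerate on it. For singular
subvarieties there is the following general fact.

\begin{theorem}[\cite{V1}]\label{desing}
The normalization of a trianalytic subvariety of a hyperk\"ahler
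manifold $M$ is smooth. Its map to $M$ is an immersion, which induces
a hyperk\"ahler structure on it.
\end{theorem}

Thus irreducible trianalytic subvarieties of $T^{[k]}$ and of
$K^{[k-1]}$ are symplectic in the sense of Subsection~\ref{setup}.

In \cite[Theorem 5.6]{KV2} it is assumed that $\End T=\Z$, and that
$T$ is Mumford--Tate generic for some hyperk\"ahler structure. The
latter means that the unit quaternions fix all integral
$(p,p)$-classes on the powers of $T$. A curve $C\subset T$ would then
satisfy $\int_C\omega_I=\int_C\omega_J=0$, which is impossible. So
these tori are generic in the sense of Definition~\ref{generic}.

A compact submanifold is {\em rigid} if it has no non-trivial
deformations inside the ambient manifold.

\begin{theorem}\label{main}
Let $T$ be a generic torus, and let $X$ be an irreducible trianalytic
subvariety of $T^{[k]}$ or of $K^{[k-1]}$, with normalization $\wt X$.
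\begin{enumerate}
\item There is a birational morphism $f:\wt X\to T'/\Gamma$ which is
an isomorphism over the smooth locus. Here $T'$ is a torus isogenous
to $T^r$, $r\leq k$, and $\Gamma$ is a finite group of automorphisms
of $T'$ preserving zero. We have $T_0T'\cong V_0\oplus V_0$, where
$\Gamma$ acts on $V_0$ as a Weyl group on the Cartan subalgebra of a
reductive Lie algebra. In particular, $\Gamma$ is generated by real
reflections of $V_0$.
\item Let $X$ be a rigid submanifold of $T^{[k]}$. Then $T'/\Gamma$
is the normalization of $\pi(X)$, and $\pi:X\to\pi(X)$ is an
isomorphism over the non-singular points of $\pi(X)$.
\end{enumerate}
\end{theorem}

\subsection{Rigid submanifolds}

Let $\m$ be the ideal of $0\in W$. We use the notation of
Subsection~\ref{setup}.

\begin{prop}\label{rigid}
If $X\subset T^{[k]}$ is a rigid symplectic submanifold, then the
ideal of each $z_i$ is a power of $\m$.
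\end{prop}

\begin{proof}
For $h\in GL(W)$, let $X_h$ be the closure of
$\{\Phi(x,hz)\mid x\in A_0\}$, where $hz=(hz_1,\dots,hz_l)$. We claim
that for $h$ near $1$ this is a deformation of $X=X_1$.

Fix a cycle $\xi=\sum b_j[p_j]\in\pi(X)$, with distinct $p_j$. Flat
coordinates centered at the $p_j$ identify a neighborhood of
$\pi^{-1}(\xi)$ with an open subset of $\prod W^{[b_j]}$, and $GL(W)$
acts on this product. The points of $A$ lying over cycles near $\xi$
have the form $x+v$, where $x$ is one of the finitely many points over
$\xi$ and $v\in E\otimes W$ is small. In our coordinates, the $i$-th
component of $\Phi(x+v,z)$ is $z_i+v_i$. Hence
\[
h\cdot\Phi(x+v,z)=\Phi(x+hv,hz).
\]
The map $v\mapsto hv$ preserves $E\otimes W$, as well as the condition
$x+v\in A_0$. So near $\pi^{-1}(\xi)$ the set $X_h$ is the image of
$X$ under the biholomorphism $h$. Finitely many such neighborhoods
cover $\pi^{-1}(\pi(X))$, which contains every $X_h$. This proves the
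claim.

By rigidity, $X_h=X$ for $h$ near $1$. The members of $X$ supported
at $l$ points all lie in $\varphi(A_0)$, so
$hz_i\in\{z_1,\dots,z_l\}$. By continuity $hz_i=z_i$, first for $h$
near $1$, and then for all $h$ in the connected group $GL(W)$. The
representations $\Sym^dW^*$ are irreducible and pairwise
non-isomorphic. An invariant ideal is therefore a sum of some of
them, and so is a power of $\m$ (compare \cite[Sublemma 5.7]{V2}).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The subvariety $X\subset T^{[k]}$ is symplectic, so (i) follows from
Lemma~\ref{res} and Theorem~\ref{weyl}. This includes
Theorem~\ref{intro}.

In case (ii), Proposition~\ref{rigid} shows that $z_i$ is determined
by its length $a_i$. A general member of $X$ is then determined by
its cycle. Hence $\pi|_X=q\circ f$ is birational onto $\pi(X)$, and
the finite map $q$ from the normal variety $Y=T'/\Gamma$ is the
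normalization. It is an isomorphism over $\pi(X)_\reg$, and $f$ is an
isomorphism over $q^{-1}(\pi(X)_\reg)\subset Y_\reg$. \qed

\begin{remark}
Embed $A$ in $T^k$ by repeating the $i$-th coordinate $a_i$ times. In
case (ii), $G$ consists of all permutations preserving $A$ and the
lengths, so $Y$ is the quotient of $A$ by its normalizer in $S_k$.
This is the quotient used in \cite{KV2}. Its map $q$ to $T^{(k)}$ is
taken there to be a closed embedding, which is why
\cite[Theorem 5.6(ii)]{KV2} identifies it with $\pi(X)$.
\end{remark}


\section{Appendix. A rigid submanifold with non-normal image}
\label{app.sec}


A quotient of a torus by a finite group is normal. So the following
example shows that the normalization cannot be dropped from
Theorem~\ref{main}(ii). It is built from a component of the fixed
locus of $-1$; for such components, see \cite[Section 6]{KV2} and
\cite{KMO}.

\begin{theorem}
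There are a hyperk\"ahler structure on $T^{[6]}$, compatible with
$\Omega$, and a connected rigid trianalytic submanifold
$X\subset T^{[6]}$ such that $\pi(X)$ is not normal.
\end{theorem}

\begin{proof}
Let $s\in T$ be a point of order $2$. Let $z$ be the scheme of length
$3$ at $0$ with ideal $\m^2$, and put
\[
Z_t=z\sqcup\{s,t,-t\},\qquad t\in T\setminus T[2].
\]
These schemes are fixed by the involution $\iota$ of $T^{[6]}$
induced by $-1$. The tangent space to $T^{[6]}$ at $Z_t$ is
\begin{equation}\label{tangent}
\Hom(\Sym^2W^*,W^*)\oplus W\oplus W\oplus W.
\end{equation}
Here $\iota$ acts by $-1$ on the first two summands and interchanges
the last two. Thus the closure $X_0$ of the set of all $Z_t$ is a
component of the fixed locus of $\iota$, and is a smooth surface. Let
$X$ be the union of its translates.

\smallskip
{\em $X$ is smooth.} Every member of $X_0$ contains $z$. Its
components away from $0$ have length at most $2$, or are limits of
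collinear triples, so they have embedding dimension at most $1$.
Hence the map $T\times X_0\to T^{[6]}$, $(p,Z)\mapsto Z+p$, is
injective. It is an immersion: non-zero translation fields vanish
nowhere, and $\iota$ acts on them by $-1$, while it acts trivially on
the tangent spaces of $X_0$.

\smallskip
{\em $X$ is trianalytic.} Take the hyperk\"ahler structure given by an
$\iota$-invariant K\"ahler class. The involution preserves $\Omega$
and, by uniqueness in the Calabi--Yau theorem, the metric. So the
tangent spaces of $X_0$ are quaternionic. Since $h^{1,0}(T^{[6]})=2$,
the translation fields are the only holomorphic vector fields. By
Bochner's theorem they are exactly the parallel fields. Hence they
form a quaternionic space, and their flows preserve the
hyperk\"ahler structure. The tangent spaces of $X$ are therefore
quaternionic.

\smallskip
{\em $X$ is rigid.} The form $\Omega$ splits the normal sequence of
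$X$. To see that the normal bundle has no sections, it is enough to
show that each holomorphic section $\eta$ of the tangent bundle of
$T^{[6]}$ along $X_0$ is a translation field; the same then holds
along every translate of $X_0$.

The components $(v,w,w_+,w_-)$ of $\eta(Z_t)$ in \eqref{tangent} are
holomorphic on $T\setminus T[2]$, hence constant. Since $Z_t=Z_{-t}$,
we have $w_+=w_-$. Subtracting a translation field, we may assume
$w_\pm=0$. Let $x,y$ be any basis of $W^*$. Recall that a tangent
vector at an ideal $J$ is a homomorphism $J\to\calo/J$.

First let $t=(\varepsilon,0)$. The part of $Z_t$ near $0$ has the
ideal $(xy,\,y^2,\,x^4-\varepsilon^2x^2)$. The quotient has the basis
$1,y,x,x^2,x^3$ for all $\varepsilon$, including $0$. If
$v(xy)=\alpha x+\beta y$, then
\[
\eta(xy)=\alpha x\,(1-x^2/\varepsilon^2)+\beta y.
\]
This is regular at $\varepsilon=0$, so $\alpha=0$. Exchanging $x$ and
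$y$ gives $\beta=0$. As the basis is arbitrary, $v=0$.

Next let $t=s+(\varepsilon,0)$, and center the coordinates at $s$.
The part of $Z_t$ near $s$ has the ideal $(y,\,x^3-\varepsilon^2x)$,
and the quotient has the basis $1,x,x^2$. Up to sign,
$\eta(y)=y(w)(1-x^2/\varepsilon^2)$. Hence $y(w)=0$ for every $y$,
and $w=0$.

\smallskip
{\em $\pi(X)$ is not normal.} The map
\[
T\times(T/\pm1)\to\pi(X),\qquad
(p,\pm t)\mapsto 3[p]+[p+s]+[p+t]+[p-t],
\]
is finite and birational. If $\pi(X)$ were normal, it would be an
isomorphism. But it sends both $(0,s)$ and $(s,s)$ to $3[0]+3[s]$.
\end{proof}

\end{document}
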